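\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathcal{E}}
\begin{document}
\title[Best constants in Adams type inequalities]{Best constants in the critical Adams type inequalities on $W^{m,\frac nm}(\R^n)$ for every integer $m\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adams type inequalities, best constants, Bessel potentials, nonexistence of extremals.}

\begin{abstract}
Ruf and Sani ($m$ even) and Lam and Lu ($m$ odd) showed that the critical Adams functional is bounded on the unit ball of $W^{m,p}(\R^n)$, $p=n/m$, for a norm of Bessel type. For all integers $2\le m<n$ we prove this inequality with its optimal right-hand side, which is $\beta(n,m)^{p-1}/\Gamma(p)$. If $m$ divides $n$, our functional is exactly theirs. Otherwise it is a larger one, obtained by truncating the exponential at a fractional order. The supremum is never attained, and a remainder term is available. The formula is false for $m=1$.
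\end{abstract}
\maketitle

\section{Introduction}

Let $1\le m<n$ be integers and put $p=\frac nm$, $p'=\frac n{n-m}$ and $k=\lfloor\frac m2\rfloor$. Functions in $W^{m,p}$ need not be bounded, but they are exponentially integrable. The optimal exponent on bounded domains is due to Moser \cite{Mo} for $m=1$ and to Adams \cite{A} in general. Write $\nabla^m=\Delta^k$ for even $m$ and $\nabla^m=\nabla\Delta^k$ for odd $m$, and let $\sigma_n$ be the volume of the unit ball.

\medskip\noindent\textbf{Theorem A.} \textit{Let $\Omega\subset\R^n$ be open and bounded. The integral $\int_\Omega\exp(\beta|u|^{p'})dx$ is bounded on $\{u\in W_0^{m,p}(\Omega):\|\nabla^mu\|_p\le1\}$ if and only if}
\[
\beta\le\beta(n,m):=\frac1{\sigma_n}\left[\frac{\pi^{n/2}2^m\Gamma(m-k)}{\Gamma(\frac n2-k)}\right]^{p'}.
\]

On $\R^n$ the exponential has to be truncated and the norm needs terms of lower order. For $\tau>0$ let
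\[
\|u\|_{m,\tau}^p=\begin{cases}
\|(-\Delta+\tau I)^ku\|_p^p,& m=2k,\\
\|\nabla(-\Delta+\tau I)^ku\|_p^p+\tau^{p/2}\|(-\Delta+\tau I)^ku\|_p^p,& m=2k+1,
\end{cases}
\]
and let $\phi(t)=e^t-\sum_{j=0}^{\lceil p\rceil-2}t^j/j!$. The next theorem is due to Ruf \cite{R} and Li and Ruf \cite{LR} for $m=1$, to Ruf and Sani \cite{RS} for even $m$ (for $m=2$ see also \cite{A}), and to Lam and Lu \cite{LL1} for odd $m$.

\medskip\noindent\textbf{Theorem B.} \textit{The supremum of $\int_{\R^n}\phi(\beta|u|^{p'})dx$ over all $u\in W^{m,p}(\R^n)$ with $\|u\|_{m,1}\le1$ is finite if and only if $\beta\le\beta(n,m)$.}

\medskip
Theorem B has since been extended to fractional orders \cite{LL2}, to the constraint $\|\nabla^mu\|_p^p+\|u\|_p^p\le1$ \cite{LL2,FM}, and to inequalities with exact growth \cite{MS,Q}. These results have a sharp exponent and an unspecified constant on the right-hand side.

For $m=1$ and the critical exponent the supremum is attained \cite{R,LR,I}. Ishiwata \cite{I} discovered that maximizing sequences may instead vanish, by spreading out over $\R^n$. This happens for $m=1$, $n=2$ and small $\beta$; see \cite{IIW} for other constraints and \cite{MOR} for a related problem with $n=2m$ and small $\beta$. For higher orders and the critical exponent, the closest result we know is that of Chen, Lu and Zhu \cite{CLZ1}, who treat all even dimensions in \cite{CLZ2}.

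\medskip\noindent\textbf{Theorem C.} \textit{For $\alpha<32\pi^2$ let $S(\alpha)$ be the supremum of $\int_{\R^4}(e^{32\pi^2u^2}-1-\alpha u^2)dx$ under the constraint $\|\Delta u\|_2^2+\|u\|_2^2=1$. There is $\alpha^*\in(0,\infty)$ such that $S(\alpha)$ is attained if $32\pi^2-\alpha<\alpha^*$, while $S(\alpha)=32\pi^2-\alpha$ is not attained if $32\pi^2-\alpha>\alpha^*$.}

\medskip
The threshold $\alpha^*$ is not explicit, and the proof uses Fourier rearrangement, which is tied to $p=2$. We are thus led to ask: \textbf{What is the value of the supremum in Theorem B?}

To treat all pairs $(n,m)$ together, we define for real $q>1$
\[
\phi_q(t)=\sum_{i=0}^\infty\frac{t^{q-1+i}}{\Gamma(q+i)}=\frac{e^t}{\Gamma(q-1)}\int_0^ty^{q-2}e^{-y}dy .
\]
Gamma distributions increase stochastically with their parameter, so $\phi_q$ decreases with $q$. Hence $\phi=\phi_{\lceil p\rceil}\le\phi_p$, with equality when $m$ divides $n$. The first term of $\phi_p(\beta|u|^{p'})$ is always a multiple of $|u|^p$, the lowest power controlled by the norm. Our main result is the following.

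\begin{theorem}\label{T1}
Let $2\le m<n$, $\tau>0$ and $0<\beta\le\beta(n,m)$. Then
\[
\sup_{u\in W^{m,p}(\R^n),\ \|u\|_{m,\tau}\le1}\ \int_{\R^n}\phi_p\big(\beta|u|^{p'}\big)dx=\frac{\beta^{p-1}}{\Gamma(p)\,\tau^{n/2}},
\]
and the supremum is not attained. For $\beta>\beta(n,m)$ the supremum is infinite. For $m=1$ and $\beta=\beta(n,1)$ it is strictly larger than the right-hand side, for every $n\ge2$.
\end{theorem}

We deduce this from an inequality with a remainder, which also shows that $\|u\|_p\to1$ along every maximizing sequence when $\tau=1$.

\begin{theorem}\label{T2}
Let $2\le m<n$. There is $\varepsilon=\varepsilon(n,m)\in(0,1)$ such that, whenever $\|u\|_{m,1}\le1$,
\[
\int_{\R^n}\phi_{p+1}\big(\beta(n,m)|u|^{p'}\big)dx\le(1-\varepsilon)\frac{\beta(n,m)^{p-1}}{\Gamma(p)}\big(1-\|u\|_p^p\big).
\]
\end{theorem}

For the original functional, Theorem \ref{T1} reads as follows.

\begin{theorem}\label{T3}
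Let $2\le m<n$ and $\beta=\beta(n,m)$. The supremum in Theorem B is at most $\beta(n,m)^{p-1}/\Gamma(p)$. If $m$ divides $n$, it equals $\beta(n,m)^{p-1}/(p-1)!$ and there is no extremal function.
\end{theorem}

For instance, for $m=3$ the supremum is $384\pi^3$ in $\R^6$ and $169344\pi^4/5$ in $\R^9$. When $m$ does not divide $n$, our constant is optimal for $\phi_p$; we do not compute the supremum for the smaller function $\phi$.

The proof uses no blow-up analysis. Its main ingredient is an explicit one-dimensional inequality (Proposition \ref{P31}), which bounds the whole critical series by a single moment of a renormalized function. All decimal numbers below are values of explicit expressions, rounded in the direction required.

Section 2 reduces the problem to one variable and estimates the deficit $1-\|u\|_p^p$ from below. Section 3 contains the one-dimensional inequality. Theorem \ref{T2} is proved for $m=2$ in Section 4 and for $m\ge3$ in Section 5. Theorems \ref{T1} and \ref{T3} are derived in Section 6.

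\section{Preliminaries}

Until Section 6 we assume $m\ge2$ and $\tau=1$. We write $\beta_0=\beta(n,m)$, $\nu=\frac n{n-2}$, $r=|x|$, and $\Ex(z)=\int_z^\infty e^{-y}\frac{dy}y$ for the exponential integral. The Hermite--Hadamard inequalities for $\log$ on $[y,y+1]$ give
\begin{equation}\label{HH}
e\sqrt{y(y+1)}\le\frac{(y+1)^{y+1}}{y^y}\le e\big(y+\tfrac12\big)\quad(y>0);\qquad\text{in particular }(p')^{p-\frac12}\ge e.
\end{equation}

The operator $(-\Delta+I)^{-1}$ is convolution with a positive, radially decreasing, exponentially decaying kernel of integral one. After $\|u\|_p^p$ is moved to the left, Theorem \ref{T2} is an upper bound for a positive combination of the integrals $\|u\|_q^q$. Replace $(-\Delta+I)^ku$ by its symmetric decreasing rearrangement, as in \cite{RS,LL1}. By the Riesz rearrangement inequality none of these integrals decreases, and by the P\'olya--Szeg\H{o} inequality $\|u\|_{m,1}$ does not increase. By truncation, mollification and Fatou's lemma, it therefore suffices to consider \emph{admissible} $u$: those with $\|u\|_{m,1}<1$ for which $(-\Delta+I)^ku$ is a nonzero, nonnegative, radially nonincreasing function in $C_0^\infty(\R^n)$.

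Put $\Pi_i=n\prod_{j=1}^i2j(n-2j)$, and define $\rho>0$ by
\[
\rho^m=\Pi_k\quad(m\text{ odd}),\qquad\rho^m=(n-m)\Pi_{k-1}\quad(m\text{ even}).
\]
Since $\sigma_n=\pi^{n/2}/\Gamma(\frac n2+1)$, the bracket in Theorem A equals $\sigma_n\rho^m$. Thus $\beta_0^{p-1}=\sigma_n\rho^n$. Following Moser \cite{Mo}, we use the variables $s=(r/\rho)^n=e^{-t}$, so that $ds=\beta_0^{1-p}dx$ for radial integrands. A dot denotes $\frac d{dt}=-\frac rn\partial_r$. Let
\[
v_i=\beta_0^{1/p'}(-\Delta+I)^iu\quad(0\le i\le k),\qquad v=v_0,\qquad f=v_k,\qquad w=v^{p'}.
\]
The $v_i$ are smooth and radially nonincreasing, are positive for $i<k$, and decay exponentially in $r$ with all their derivatives. This justifies the integrations by parts below.

In Sections 2--5, $\|\cdot\|_q$ is the norm of $L^q(ds)$. We set
\[
a_i=\|v_i\|_p^p,\qquad D=1-a_0,\qquad E=\int_\R\dot v^p\,dt,\qquad J=\Gamma(p)\int\phi_{p+1}(w)\,ds .
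\]
The constraint reads $a_k<1$ for even $m$ and $a_k+\|\nabla f\|_p^p<1$ for odd $m$. Theorem \ref{T2} becomes
\begin{equation}\label{goal}
J\le(1-\varepsilon)D.
\end{equation}
For even $m$ we also use the notation
\[
U=v_{k-1},\qquad g=-\frac{n-m}r\,\partial_rU,\qquad\chi=\frac{r^2}{m(n-m)},\qquad\text{so that }\ p\dot U=\chi g .
\]

The first lemma is the familiar iteration of Hardy's inequalities; compare \cite{Mi,OM}.

\begin{lemma}\label{L21}
Let $E_i=\Pi_i^{-p}\int|r^{2i+1}\partial_rv_i|^pdt$. Then $E=E_0\le E_1\le\dots\le E_k$. If $m$ is odd, then $E_k=\|\nabla f\|_p^p$. If $m$ is even, then $E_{k-1}=\|g\|_p^p\le\|(f-U)_+\|_p^p$.
\end{lemma}

\begin{proof}
Let $[\,\cdot\,]$ be the norm of $L^p(dt)$. For $\alpha>0$, the operators $\psi\mapsto r^{-\alpha}\int_0^r\psi y^{\alpha-1}dy$ and $\psi\mapsto r^\alpha\int_r^\infty\psi y^{-\alpha-1}dy$ have norm at most $1/\alpha$, by Minkowski's inequality. Since $0\le-\partial_rv_i=r^{1-n}\int_0^r(v_{i+1}-v_i)y^{n-1}dy$ for $i<k$, we get
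\[
(n-2i-2)[r^{2i+1}\partial_rv_i]\le[r^{2i+2}(v_{i+1}-v_i)_+]\le[r^{2i+2}v_{i+1}]\le\frac{[r^{2i+3}\partial_rv_{i+1}]}{2i+2}.
\]
All assertions follow from this and the identity $[r^m\psi]=\rho^m\|\psi\|_p$.
\end{proof}

The sharp Sobolev inequality \cite{Au,T} states that
\[
\int_{\R^n}|\nabla\psi|^2dx\ge\frac{n(n-2)}4\gamma_n\sigma_n^{2/n}\Big(\int_{\R^n}|\psi|^{2\nu}dx\Big)^{1/\nu},\qquad
\gamma_n=\left(\frac{2\sqrt\pi\,\Gamma(\frac n2+1)}{\Gamma(\frac{n+1}2)}\right)^{2/n}.
\]
By the log-convexity of $\Gamma$ we have $\gamma_n^n\ge2\pi n$. Define
\begin{equation}\label{defQ}
c_0=\frac{(n-2)(n-m)\gamma_n}{\rho^2},\qquad h=c_0\|v\|_{p\nu}^p,\qquad Q=\frac{\Gamma(p)}{\Gamma(\nu(p-1)+1)}\,c_0^{-\nu}.
\end{equation}

\begin{lemma}\label{L22}
For $0\le i<k$, the quantity $H_i=\frac4{p'}\int|\nabla v_i^{p/2}|^2ds$ satisfies
\[
h\le H_i\le\min\big\{a_{i+1}-a_i,\ (p')^{1-p}a_{i+1}\big\}.
\]
\end{lemma}

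\begin{proof}
The Sobolev inequality gives $H_i\ge c_0\|v_i\|_{p\nu}^p$. Moreover $\|v_i\|_{p\nu}\ge\|v\|_{p\nu}$, because $(-\Delta+I)^{-1}$ is a contraction on every $L^q$. Integration by parts and H\"older's inequality give
\[
a_i+\frac{H_i}p=\int v_{i+1}v_i^{p-1}ds\le a_{i+1}^{1/p}a_i^{1/p'} .
\]
The first upper bound follows by Young's inequality, and the second by maximizing over $a_i$.
\end{proof}

\begin{lemma}\label{L23}
Let $m$ be even. For $\alpha>0$ and $P=g+\alpha U$,
\begin{equation}\label{cal}
a_k\ge\int P^{p-1}\big[P+p(1-p'\alpha)U+p'\alpha\chi g\big]ds.
\end{equation}
Moreover,
\[
a_k-a_{k-1}-\|g\|_p^p\ge\begin{cases}H_{k-1}&\text{if }p\ge2,\\ 0&\text{if }p<2\text{ and }n\ge m+2,\\ -\frac n{m^2}H_{k-1}&\text{if }n=m+1.\end{cases}
\]
\end{lemma}

\begin{proof}
We have $-\Delta U=p'(g-\dot g)$, and so $f=U+p'(P-\dot P)-p'\alpha(U-\dot U)$. Insert this in $f^p\ge pP^{p-1}f-(p-1)P^p$ and use $\int pP^{p-1}\dot P\,ds=\int P^pds$. This gives \eqref{cal}.

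If $p\ge2$, then $(1+y)^p\ge1+py+y_+^p$ for $y\ge-1$. Take $y=(f-U)/U$, integrate against $U^pds$, and use $p\int U^{p-1}(f-U)ds=H_{k-1}$ and Lemma \ref{L21}. This proves the first case.

Let $p<2$. Put $y=g/U\ge0$ and $\Lambda(y)=(1+y)^{p-1}-1$. Since $\dot\chi=-\frac2n\chi$, integration by parts gives
\begin{equation}\label{null}
\int U^p\psi(\chi)\,\chi y\,ds=\int U^p\Big(\psi(\chi)+\frac2n\chi\psi'(\chi)\Big)ds
\end{equation}
for both functions $\psi$ used below. By \eqref{cal} with $\alpha=1$ and \eqref{null} with $\psi=1$,
\[
a_k-a_{k-1}-\|g\|_p^p\ge\int U^p\big[(1+y)^p-1-y^p+p'\Lambda(y)(\chi y-1)\big]ds .
\]
We have $(1+y)^p-1-y^p\ge p\Lambda(y)$: both sides vanish at $0$, and their derivatives are ordered because $y^{p-1}$ is concave. Let $y_0=(2-p)/\chi$. As $\Lambda$ increases, the bracket is at least
\[
p'\Lambda(y)\chi(y-y_0)\ge p'\Lambda(y_0)\chi(y-y_0).
\]
Apply \eqref{null} with $\psi=\Lambda(y_0)$. Here $\chi\psi'=-y_0\Lambda'(y_0)\ge-\psi$ by concavity, so
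\[
a_k-a_{k-1}-\|g\|_p^p\ge p'\Big(p-1-\frac2n\Big)\int U^p\Lambda(y_0)\,ds .
\]
For $n\ge m+2$ this is nonnegative. For $n=m+1$ the coefficient is $-\frac{m-1}m$, and $\Lambda(y_0)\le(p-1)y_0=\frac{m-1}{mr^2}$. We conclude by Hardy's inequality, which in this case reads $H_{k-1}\ge\frac{(m-1)^2}n\int U^pr^{-2}ds$.
\end{proof}

Let $l=k$ if $m$ is odd or $p\ge2$, and let $l=k-1$ otherwise.

\begin{proposition}\label{P21}
Suppose that $m$ is odd or $n\ge m+2$. Then
\begin{equation}\label{def1}
E+lh\le D,
\end{equation}
and if in addition $m\ge3$, then
\begin{equation}\label{def2}
E+\big(l-1+(p')^{p-1}\big)h\le1 .
\end{equation}
If $m$ is even and $n=m+1$, then $E+lh\le(1+\frac n{m^2})D$.
\end{proposition}

\begin{proof}
By Lemmas \ref{L21}--\ref{L23}, we have $E+a_k\le1$ for odd $m$. For even $m$ we have $E+a_{k-1}+h\le1$ if $p\ge2$, $E+a_{k-1}\le1$ if $n\ge m+2$, and $E\le(1+\frac n{m^2})(1-a_{k-1})$ if $n=m+1$. It remains to note that, by Lemma \ref{L22}, $a_i\ge a_0+ih$ for $i\ge0$ and $a_i\ge(i-1+(p')^{p-1})h$ for $i\ge1$.
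\end{proof}

\section{A one-dimensional moment inequality}

In Lemma \ref{L31} and Proposition \ref{P31}, $v$ may be any bounded, nonnegative, nondecreasing Lipschitz function of $t\in\R$ which has $E<1$ and decays faster than every exponential as $t\to-\infty$. As in the work of Carleson and Chang \cite{CC}, we keep track of the energy lying beyond $t$. With $w=v^{p'}$, put
\[
R(t)=1-\int_t^\infty\dot v^p,\qquad W=\frac w{R^{1/(p-1)}},\qquad A_j=\int\frac{w^j\,ds}{\Gamma(j+1)},\qquad B_j=\int\frac{W^j\,ds}{\Gamma(j+1)} .
\]
Then $A_j\le B_j$ and $J=\Gamma(p)\sum_iA_i$. In this section, sums over $i$ run through $i=p,p+1,p+2,\dots$

\begin{lemma}\label{L31}
We have $\dot W\le1$, and $B_j$ is a nonincreasing function of $j\in(0,\infty)$.
\end{lemma}

\begin{proof}
Where $v>0$, let $\xi=W\dot v/v$ and $\mu=w/W\in(0,1]$. Since $W^{p-1}=v^p/R$, we have $\dot R/R=\xi^p/W$. Therefore
\begin{equation}\label{dots}
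\dot w=p'\mu\xi,\qquad\dot W=p'\xi-\frac{\xi^p}{p-1}\le1 .
\end{equation}
So $W(t)>y+\delta$ implies $W(t-\delta)>y$ for $\delta>0$. It follows that $S(y)=e^y\int_{\{W>y\}}e^{-t}dt$ is nonincreasing. Now $B_j=\int_0^\infty S(y)\frac{y^{j-1}e^{-y}}{\Gamma(j)}dy$, and these Gamma distributions increase stochastically with $j$.
\end{proof}

\begin{proposition}\label{P31}
Let $C_p=3.3p-1.35$ for $p\ge2$ and $C_p=3.2p-1.35$ for $1<p<2$. Then
\[
\int\phi_{p+1}(w)\,ds=\sum_iA_i\le C_pB_p .
\]
\end{proposition}

\begin{proof}
Let $C=p(p')^{p-1}$, $b=C-p$ and $z=b/C\in(0,1)$. Fix $i$ and put $Y=\mu^{i+1}$ and $d\pi_i=W^ids/\Gamma(i+1)$. Integrate by parts, use \eqref{dots} and maximize over $\xi$:
\[
B_{i+1}-zA_{i+1}=\int\Big[p'\xi(1-zY)-\frac{\xi^p}{p-1}\Big]d\pi_i\le\int(1-zY)^{p'}d\pi_i .
\]
Hence the nonnegative numbers $X_i=CB_i-bA_i$ satisfy
\begin{equation}\label{tele}
A_i+X_{i+1}-X_i\le\int\big[(1+b)(\mu^i-Y)+F(Y)\big]d\pi_i ,
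\end{equation}
where $F(Y)=C(1-zY)^{p'}-C+(1+b)Y$.

\emph{Step 1.} We claim that $F(Y)\le-\kappa Y(1-Y)$ on $[0,1]$, where $\kappa=1$ for $p<2$ and $\kappa=e-2$ for $p\ge2$. From $1-z=(p')^{1-p}$ one computes
\[
F(0)=F(1)=0,\qquad F'(1)=1,\qquad -F'(0)=(p')^p-p'-1 .
\]
If $p<2$, then $F'''\le0$, and Hermite interpolation at the nodes $0,1,1$ gives the claim. If $p\ge2$, then $F'''\ge0$, and interpolation at $0,0,1$ gives $F(Y)\le F'(0)Y(1-Y)$. In this case $1<\sqrt{p'}<e-1$, so \eqref{HH} yields $-F'(0)\ge e\sqrt{p'}-p'-1\ge e-2$.

\emph{Step 2.} Let $\eta=1+\frac\kappa{1+b}$. The bracket in \eqref{tele} vanishes if $\mu=1$. If $\mu<1$, Step 1 bounds it by
\[
(1+b)\mu^i\big[1-\mu Y-\eta\mu(1-Y)\big]\le\frac{1+b}{\eta^i}\cdot\frac{i^i}{(i+1)^{i+1}}\cdot\frac{(1-\mu Y)^{i+1}}{(1-Y)^i}.
\]
Here we maximized $\theta^i[1-\mu Y-\theta(1-Y)]$ over $\theta>0$. Since $(i+1)(1-\mu)\le\log\frac1Y\le(1-Y)/\sqrt Y$, the last factor is
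\[
(1-Y)\Big(1+\frac{(1-\mu)Y}{1-Y}\Big)^{i+1}\le(1-Y)e^{\sqrt Y}\le2(\sqrt2-1)e^{\sqrt2-1}<1.254 .
\]
By \eqref{HH} and $i\ge1$, the middle factor is at most $\frac3{2\sqrt2\,e}(i+\frac12)^{-1}$. So the bracket in \eqref{tele} is at most
\[
\delta_i=0.49\,(1+b)\,\eta^{-i}\big/\big(i+\tfrac12\big).
\]
Summing \eqref{tele} and using Lemma \ref{L31}, we obtain $\sum_iA_i\le(C+\sum_i\delta_i)B_p$.

\emph{Step 3.} By \eqref{HH}, $C\le e(p-\frac12)$. Thus $1+b+\frac\kappa2\le\lambda p$, where $\lambda=e-1$ for $p\ge2$ and $\lambda=1.86$ for $p<2$. With $c=\kappa/(\lambda p)$ we get
\[
\log\eta\ge\frac\kappa{1+b+\kappa/2}\ge c,\qquad1+b\le\lambda p\Big(1-\frac c2\Big)\le\lambda p\,e^{-c/2}.
\]
Since $e^{-cy}/y$ is convex,
\[
\sum_i\delta_i\le0.49\lambda p\sum_i\frac{e^{-c(i+1/2)}}{i+1/2}\le0.49\lambda p\int_p^\infty e^{-cy}\frac{dy}y=0.49\lambda p\,\Ex(\kappa/\lambda).
\]
As $\Ex(0.418)<0.674$ and $\Ex(0.537)<0.518$, this is less than $0.57p$ for $p\ge2$ and less than $0.48p$ for $p<2$. Adding $C\le e(p-\frac12)$ finishes the proof.
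\end{proof}

We return to admissible functions. Let $M(L)=\sum_{j\ge0}\frac{L^j}{(p+1)\cdots(p+j)}$, so that $\Gamma(p)\phi_{p+1}(w)=M(w)w^p/p$.

\begin{corollary}\label{C31}
(i) If $\lambda>0$, $E+\lambda h\le N\le1$ and $d=N^{1/(p-1)}$, then
\[
J\le Q\lambda^{-\nu}Nd\,\min\Big\{C_p,\frac1{1-d}\Big\}.
\]
(ii) If $m=2$ and $W(t_0)<L$, then $J\le M(L)\,Qh^{p'}+C_p\Gamma(p)e^{L-t_0}$.
\end{corollary}

\begin{proof}
(i) Mark with a hat the quantities belonging to $N^{-1/p}v$. Then $\hat R\ge\lambda h/N$, and so $\hat W^{p-1}\le v^p/(\lambda h)$. By \eqref{defQ}, $\Gamma(p)\hat B_{\nu(p-1)}\le Q\lambda^{-\nu}$. Since $m\ge2$ we have $\nu(p-1)\le p$, and Lemma \ref{L31} gives the same bound for $\Gamma(p)\hat B_i$, $i\ge p$. Now $A_i=d^i\hat A_i$ and $d^p=Nd$. Apply Proposition \ref{P31} for the first bound, and sum the geometric series for the second.

(ii) For $t\le t_0$ we have $w\le L$. This part of $J$ is at most $\frac{M(L)}p\int w^pds=M(L)Qh^{p'}$, because $\nu=p'$ when $m=2$. For the other part, replace $v$ on $(-\infty,t_0]$ by $v(t_0)(t-t_0+L)_+/L$. The new function has energy $1-R(t_0)+v(t_0)^pL^{1-p}<1$. By Lemma \ref{L31} its $W$ is at most $(t-t_0+L)_+$, so its $B_p$ is at most $e^{L-t_0}$. Apply Proposition \ref{P31}.
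\end{proof}

\begin{corollary}\label{C32}
Suppose that $m$ is odd or $n\ge m+2$, and put
\[
X=C_pQl^{-\nu},\qquad D_0=(1+Ql^{-\nu})^{1-p}.
\]
Then \eqref{goal} holds if $X<1$. It also holds if there is $K<D_0$ such that $J\le K$ for all admissible functions.
\end{corollary}

\begin{proof}
By \eqref{def1}, Corollary \ref{C31}(i) applies with $\lambda=l$ and $N=D$. It gives $J\le XD$, which proves the first statement. For the second, fix $D_1\in(K,D_0)$. If $D\ge D_1$, then $J\le(K/D_1)D$. If $D\le D_1$, use $J/D\le Ql^{-\nu}d/(1-d)$. The right-hand side increases strictly with $D$ and equals $1$ at $D=D_0$.
\end{proof}

\section{Proof of Theorem \ref{T2} when $m=2$}

Here $U=v$, $\rho^2=n(n-2)$, $s^{1/p}=\chi/p$ and $Q=\frac1p(p'/\gamma_n)^{p'}$.

\subsection{The case $n=3$}
We have $p=\frac32$, $Q=8/\pi^2$ and, by Lemma \ref{L22}, $h\le\min\{D,3^{-1/2}\}$. Proposition \ref{P21} gives $E\le\frac74D$, so $E+2h\le\frac{15}4D$. If $D\le\frac15$, Corollary \ref{C31}(i) yields $J\le\frac Q8\cdot\frac{15}4\cdot\frac97\,D<\frac12D$.

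For $D\ge\frac15$ we use the explicit Green function. Let $\varphi=r^2f/3$, so that $\int\varphi^pdt<1$. Let $r_0=\frac25$ correspond to $t_0$, and put $c=\sinh(r_0)/r_0$. Then
\[
v(t_0)=\int\frac{\sinh(\min\{r,r_0\})}{r_0}e^{-\max\{r,r_0\}}\varphi\,dt\le c\int_{r>r_0}e^{-r}\varphi\,dt+ce^{-r_0}\int_{r<r_0}\frac r{r_0}\varphi\,dt .
\]
From $-\Delta v\le f$ we get $\dot v(t)\le\frac13\int_0^\infty e^{-y/3}\varphi(t+y)dy$. By Jensen's inequality, $\int_{t_0}^\infty\dot v^pdt\le\int_{r<r_0}(1-r/r_0)\varphi^pdt$. Hence $R(t_0)\ge\int\min\{1,r/r_0\}\varphi^pdt$, and H\"older's inequality with this weight gives
\[
W(t_0)\le3c^3\big(\Ex(3r_0)+e^{-3r_0}\big)<1.5 .
\]
Since $e^{-t_0}=3^{-3/2}r_0^3$ and $M(1.5)<1.973$, Corollary \ref{C31}(ii) gives
\[
J\le0.169+1.6\min\{D,3^{-1/2}\}^3 .
\]
The right-hand side is less than $0.91D$ at $D=\frac15$ and at $D=3^{-1/2}$. It is convex between these points and constant afterwards. So $J\le0.91D$ for all $D\ge\frac15$. \qed

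\subsection{The case $n\ge4$}
We first bound $W$ pointwise.

\begin{lemma}
We have $W\le p\,\omega(\chi)$, where
\[
\omega(\chi)=\int_\chi^\infty F_\chi(y)\frac{dy}y,\qquad F_\chi(y)=(1+y)^{-\frac1{p-1}}\exp\Big(p'(1+\chi)^{1/p'}-p'(1+y)^{1/p'}\Big).
\]
Moreover,
\begin{equation}\label{omega}
\omega(\chi)\le e^\chi\Ex(\chi),\qquad\omega(\chi)\le(2\log2-1)F_\chi(\chi)+\log2\sum_{j\ge1}F_\chi(2^j\chi).
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=(1+\chi)^{-1/p}$. By \eqref{cal} with $\alpha=1/p'$ and H\"older's inequality for sums,
\[
1>\int\Big(g+\frac v{p'}\Big)^{p-1}\Big((1+\chi)g+\frac v{p'}\Big)ds\ge\int\Big(\frac g\zeta+\frac v{p'}\Big)^pds=\int\psi^pdt,\qquad\psi=\frac{\dot v}\zeta+\frac{\chi v}{pp'} .
\]
As $\psi\ge\dot v$, we have $R(t)\ge\int_{-\infty}^t\psi^p$. The function $T=p\,\omega(\chi)$ solves $\dot T+\zeta\chi T/p=\zeta^{p'}$. Therefore, by Young's inequality,
\[
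\frac d{dt}\frac{v^p}{T^{p-1}}=p\zeta\psi\Big(\frac vT\Big)^{p-1}-(p-1)\zeta^{p'}\Big(\frac vT\Big)^p\le\psi^p .
\]
Since $T$ decays only like a power of $r$, the quotient $v^p/T^{p-1}$ tends to $0$ as $t\to-\infty$. Thus $v^p\le RT^{p-1}$, that is, $W\le T$.

The substitution $\eta=p'(1+y)^{1/p'}-p'(1+\chi)^{1/p'}\le y-\chi$ gives $\omega(\chi)\le\int_0^\infty\frac{e^{-\eta}}{\chi+\eta}d\eta=e^\chi\Ex(\chi)$. For the second bound, replace the convex function $F_\chi$ by its chord on each interval $[2^j\chi,2^{j+1}\chi]$.
\end{proof}

Suppose that $L>p\,\omega(\chi_0)$. Corollary \ref{C31}(ii) and the bound $h\le(p')^{1-p}$ give
\[
J\le K:=M(L)\,Q\,(p')^{-p}+C_p\Gamma(p)(\chi_0/p)^pe^L .
\]
By Corollary \ref{C32}, it remains to choose $\chi_0$ and $L$ with $K<D_0=(1+Q)^{1-p}$.

Let $n\ge12$. Since $e^{0.44}\Ex(0.44)<0.994$, we may take $\chi_0=0.44$ and $L=p$. We have $(p')^n\le e^{2\nu}<2\pi n\le\gamma_n^n$, so $Q\le1/p$ and $D_0>1/e$. Also $M(p)=p\int_0^1e^{py}(1-y)^{p-1}dy$. Hence
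\[
K\le\frac1e\int_0^1\big(e^y(1-y)\big)^p\frac{dy}{1-y}+3.3\,\Gamma(p+1)\Big(\frac{0.44e}p\Big)^p .
\]
Both terms decrease for $p\ge6$. At $p=6$ they are less than $0.212$ and $0.150$, so $K<0.362<1/e$.

For $4\le n\le11$ take $\chi_0=\frac15$. The first bound in \eqref{omega} gives $\omega(\frac15)<1.494$. For $n=4,5,6,7$ the second gives $\omega(\frac15)<1.097,\ 1.247,\ 1.326,\ 1.373$ respectively; the terms with $j\ge7$ contribute less than $10^{-4}$. We obtain the following table.
\[
\begin{array}{c|cccccccc}
n&4&5&6&7&8&9&10&11\\ \hline
L&2.2&3.12&4&4.81&6&6.75&7.5&8.25\\
Q\le&0.375&0.288&0.243&0.212&0.190&0.172&0.157&0.145\\
M(L)\le&2.41&3.14&3.90&4.62&6.35&7.12&7.94&8.80\\
K\le&0.71&0.63&0.56&0.49&0.57&0.51&0.48&0.47\\
D_0\ge&0.72&0.68&0.64&0.61&0.59&0.57&0.55&0.54
\end{array}
\]
In every column $K<D_0$. \qed

\section{Proof of Theorem \ref{T2} when $m\ge3$}

\subsection{The cases $n=m+1$ and $(n,m)=(5,3),(7,5)$}
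In these cases $p<2$ and $pp'>n/2$. Put $\delta=1-\frac{(p-1)(6-n)_+}{4(n-2)}\ge\frac{11}{12}$.

\begin{lemma}\label{L51}
For every positive multiple of an admissible function with $E_1<1$,
\[
J\le K:=C_p\,p^{p-1}\delta^{-p'}\Big(\frac{2(n-2)}{\rho^2}\Big)^{n/2}\,\frac{\Gamma(\frac n2+1)\Gamma(pp'-\frac n2)}{\Gamma(pp')} .
\]
\end{lemma}

\begin{proof}
Let $\partial=r\partial_r$, $y=\frac{r^2}{2(n-2)}$, $z=\dot v\ge0$ and $Z=-r^3\partial_rv_1/\Pi_1\ge0$, so that $E_1=\int Z^pdt$. Differentiating $v_1=v-\Delta v$ gives
\[
Z=(1+y)z-\frac{\partial^2z+(n-4)\partial z}{2(n-2)} .
\]
We use $Z^p\ge pP^{p-1}Z-(p-1)P^p$ with $P=(1+y)z$, together with the distributional inequality $pz^{p-1}\partial^2z\le\partial^2(z^p)$. Writing $\psi=(1+y)^{p-1}$ and integrating by parts, we get
\[
E_1\ge\int z^p\,\Omega\,dt,\qquad\Omega=(1+y)^p-\frac{\partial^2\psi-(n-4)\partial\psi}{2(n-2)} .
\]
Here $\partial\psi=2(p-1)y(1+y)^{p-2}$, and $\partial^2\psi\le2\partial\psi$ because $p<2$. Hence
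\[
\Omega\ge(1+y)^p-4(1-\delta)y(1+y)^{p-2}\ge\max\{1,\ \delta(1+y)^p\}.
\]
Since $E_1<1$, it follows that $R(t)\ge\delta\int_{-\infty}^tz^p(1+y)^p$. By H\"older's inequality, $W\le\delta^{-1/(p-1)}T$, where $T(t)=\int_{-\infty}^t(1+y)^{-p'}$. Hardy's inequality gives $\|T\|_p\le p\|(1+y)^{-p'}\|_p$. So Proposition \ref{P31} yields
\[
J\le\frac{C_p}p\int W^pds\le C_p\,p^{p-1}\delta^{-p'}\int(1+y)^{-pp'}ds=K.\qedhere
\]
\end{proof}

For $(n,m)=(4,3),(5,3),(5,4),(7,5)$ we have $\rho^m=16,\,30,\,30,\,840$, and the formula gives $K<0.26,\ 0.80,\ 0.32,\ 0.46$ respectively.

For $n=m+1\ge6$ we have $p\le\frac65$, $\delta=1$ and $pp'>n+1$. Also $\rho^m\ge n\,(n-2)!\ge m!\ge m^{m/2}$, so $\rho^2\ge n-1$. Using $(\frac{n-2}{n-1})^{n/2}\le e^{-1/2}$, we find
\[
K\le1.57\cdot2^{n/2}\,\Gamma(\tfrac n2+1)^2/n! .
\]
This bound decreases when $n$ is replaced by $n+2$. It is less than $0.63$ for $n=6$ and less than $0.48$ for $n=7$. Altogether, $K<0.8$ for odd $m$ and $K<0.48$ for even $m$.

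If $m$ is odd, then $E_1\le\|\nabla f\|_p^p<1-a_k\le D$. Lemma \ref{L51}, applied to $D^{-1/p}v$, gives $J\le KD^{p'}\le0.8D$.

If $m$ is even, then $E_1\le E_{k-1}<1$, and so $J\le0.96D$ when $D\ge\frac12$. Let $D\le\frac12$. The arithmetic-geometric mean inequality applied to $\rho^{n-1}=n\,(n-2)!$ gives $\rho\le\frac{n+1}2$. Since $\gamma_5>2$ and $\gamma_n\ge1$,
\[
lc_0\ge\frac{2(n-3)(n-2)\gamma_n}{(n+1)^2}\ge\frac58 .
\]
As $\nu\le\frac53$, $\Gamma(p)\le1$ and $\min\Gamma>0.88$, we get $Ql^{-\nu}<3$. By Proposition \ref{P21}, Corollary \ref{C31}(i) applies with $\lambda=l$ and $N=\frac{21}{16}D$. Here $d=N^m\le(\frac{21}{32})^4$, and we obtain $J\le0.9D$. \qed

\subsection{The remaining cases}
Now $n\ge m+2$, and we use Corollary \ref{C32}. Let $b_m=2^kk!$ for even $m$ and $b_m=m2^kk!$ for odd $m$.

\begin{lemma}\label{L52}
We have $X^{1/\nu}\le(20n)^{-1/n}\,\Theta(n,m)$, where
\[
\Theta(n,m)=\frac{\big[b_m(n-k-1)^k\big]^{2/m}}{l\,(n-2)}\Big(\frac{3.3}m+\frac{1.95}{n-m}\Big).
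\]
For fixed $m$, the quantity $\Theta(n,m)$ decreases with $n$.
\end{lemma}

\begin{proof}
The function $\log\Gamma$ is convex and $(\log\Gamma)'(p)\ge\log(p-\frac12)$. Hence $\Gamma(\nu(p-1)+1)\ge\Gamma(p)(p-\frac12)^{2(p-1)/(n-2)}$, and \eqref{defQ} gives
\[
X^{1/\nu}\le\frac{C_p\,\rho^2}{l(n-2)(n-m)}\Big[C_p\big(p-\tfrac12\big)^{p-1}\sqrt{2\pi n}\Big]^{-2/n}.
\]
With $y=1/p\in(0,1)$,
\[
\frac{C_p(p-\frac12)^{p-1}}{p^p}\ge(3.2-1.35y)\,e^{-\frac{1-y}{2-y}}\ge(3.2-1.35y)\frac{3-y}{5-3y}\ge1.785 .
\]
The last step is the inequality $1.35y^2-1.895y+0.675\ge0$, whose discriminant is negative. So the square bracket is at least $p^p\sqrt{20n}$. The estimate follows, because
\[
\frac{\rho^m}p=b_m\prod_{j=1}^k(n-2j)\le b_m(n-k-1)^k,\qquad\frac{C_p}{n-m}\le\frac{3.3}m+\frac{1.95}{n-m}.
\]

For the monotonicity let $q=n-m$. Up to a factor which does not increase with $n$, $\Theta$ equals $\frac{(q+m-k-1)(q+13m/22)}{q(q+m-2)}$. This decreases with $q$, since $(m-k-1)+\frac{13m}{22}\ge m-2$.
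\end{proof}

\emph{Case 1: $m\ge13$.} From $2^kk!\le(k+1)^k$ we get
\[
\Theta(m+2,m)\le\Big(\frac{3.3}m+0.975\Big)\times\begin{cases}\dfrac{(k+1)^2}{(k-1)m},&m\text{ even},\\[3mm]\dfrac{4^{1/m}(k+1)(k+2)}{km},&m\text{ odd}.\end{cases}
\]
Both expressions decrease with $k$, and they are less than $1$ for $m=14$ and $m=13$ respectively. Thus $X<1$.

\emph{Case 2: $5\le m\le12$, or $m=4$ and $8\le n\le20$.} The number $(20n)^{1/n}$ exceeds $1.88$, $1.78$, $1.57$, $1.40$, $1.349$ for $n\le8,\,9,\,12,\,17,\,20$ respectively. In the next table, an entry $n:\theta$ means that $\Theta(n,m)\le\theta$.
\[
\begin{array}{c|lll@{\qquad}c|ll}
m&&&&m&&\\ \hline
4&8:1.55&13:1.34&&9&11:1.13&12:0.88\\
5&8:1.74&10:1.37&18:0.97&10&12:1.03&13:0.82\\
6&8:1.85&9:1.56&12:0.85&11&13:0.95&\\
7&9:1.45&12:0.91&&12&14:0.88&\\
8&10:1.28&12:0.94&&&&
\end{array}
\]
Since $\Theta$ decreases with $n$, we have $\Theta<(20n)^{1/n}$ for all the pairs considered. Again $X<1$.

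For the pairs that are left we use the second criterion of Corollary \ref{C32}. By \eqref{def2} and Corollary \ref{C31}(i) with $N=1$,
\[
J\le K:=X\eta^\nu,\qquad\eta=\frac l{l-1+(p')^{p-1}} .
\]
Note that $D_0=(1+X/C_p)^{1-p}\ge e^{-X/3.3}$ when $p\ge2$.

\emph{Case 3: $m=4$ and $n\ge21$.} Here $\Theta\le1.167(1+\frac3n)\le1.167(20n)^{1/n}$, so $X^{1/\nu}\le1.167$ and $X<1.19$. Also $\eta\le2/(1+1.25^4)<0.582$. Therefore $K<0.68$ and $D_0>0.69$.

\emph{Case 4: $m=3$ and $n\ge8$.} The bound of Lemma \ref{L52} is
\[
(20n)^{-1/n}\,6^{2/3}(n-2)^{-1/3}\Big(1.1+\frac{1.95}{n-3}\Big).
\]
Its logarithmic derivative is at most $n^{-2}(\log(20n)-2.77-\frac n3)$, which is negative for $n\ge8$. Evaluating at $n=8$, where $\nu=\frac43$, we get $X\le1.62$. Moreover $\nu(p-1)\ge p-\frac12$, so $\eta^\nu\le1/e$ by \eqref{HH}. Therefore $K<0.60$ and $D_0>0.61$.

\emph{Case 5: $m\in\{3,4\}$ and $n\in\{6,7\}$.} Here $l=1$, and we evaluate \eqref{defQ} directly.
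\[
\begin{array}{c|cccc}
(n,m)&(6,3)&(7,3)&(6,4)&(7,4)\\ \hline
\rho^m&48&70&96&210\\
Q\le&0.344&0.247&0.517&0.397\\
K\le&0.64&0.56&0.79&0.70\\
D_0\ge&0.74&0.74&0.81&0.77
\end{array}
\]
In every column $K<D_0$. All pairs $2\le m<n$ have now been treated, and Theorem \ref{T2} is proved. \qed

\section{Proofs of Theorems \ref{T1} and \ref{T3}}

\begin{proof}
Norms are again taken with respect to $dx$. The function $u(\sqrt\tau\,\cdot)$ has $\|\cdot\|_{m,\tau}$-norm equal to $\|u\|_{m,1}$, and this dilation multiplies the functional by $\tau^{-n/2}$. So we may assume $\tau=1$.

Let $m\ge2$, $\beta\le\beta(n,m)$ and $\|u\|_{m,1}\le1$. We have $\phi_p(t)=t^{p-1}/\Gamma(p)+\phi_{p+1}(t)$, and $\phi_p(\theta t)\le\theta^{p-1}\phi_p(t)$ for $0<\theta\le1$. Hence Theorem \ref{T2} gives
\[
\int_{\R^n}\phi_p(\beta|u|^{p'})dx\le\frac{\beta^{p-1}}{\Gamma(p)}\Big(1-\varepsilon\big(1-\|u\|_p^p\big)\Big).
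\]
The kernel of $(-\Delta+I)^{-k}$ is a positive probability density, so the strict form of Jensen's inequality gives $\|u\|_p<1$. Thus the functional is strictly less than $\beta^{p-1}/\Gamma(p)$.

For the lower bound we use the vanishing family of Ishiwata \cite{I}. Let $\varphi$ be the positive multiple of $(1+|x|^2)^{-2m}$ with $\|\varphi\|_p=1$, and let $u_\lambda=\lambda^m\varphi(\lambda\,\cdot)$. Then $\|u_\lambda\|_p=1$, and $\|u_\lambda\|_{m,1}\to1$ as $\lambda\to0$. Keeping only the first term of $\phi_p$, we see that the supremum is at least $\beta^{p-1}/\Gamma(p)$.

For $\beta>\beta(n,m)$ the supremum is infinite by Theorem B, since $\phi_p\ge\phi$.

Finally let $m=1$ and $\beta=\beta(n,1)$. Keeping two terms, we see that the functional at $u_\lambda/\|u_\lambda\|_{1,1}$ is at least
\[
\frac{\beta^{n-1}}{\Gamma(n)}\Big(1-\lambda^n\|\nabla\varphi\|_n^n+(1+o(1))\frac\beta n\lambda^{n'}\|\varphi\|_{n+n'}^{n+n'}\Big).
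\]
For $n\ge3$ the parenthesis exceeds $1$ for small $\lambda$, because $n'<n$. For $n=2$ the same is true, because $\beta=4\pi$ and $2\pi\|\varphi\|_4^4=\frac{15}{14}\|\nabla\varphi\|_2^2$. (This strict inequality for $m=1$ is known; see \cite{I}.) This proves Theorem \ref{T1}.

Theorem \ref{T3} follows, since $\phi\le\phi_p$ with equality when $p$ is an integer.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} D. R. Adams, \emph{A sharp inequality of J. Moser for higher order derivatives}, Ann. of Math. 128 (1988), 385--398.
\bibitem{Au} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. 11 (1976), 573--598.
\bibitem{CC} L. Carleson and S.-Y. A. Chang, \emph{On the existence of an extremal function for an inequality of J. Moser}, Bull. Sci. Math. 110 (1986), 113--127.
\bibitem{CLZ1} L. Chen, G. Lu and M. Zhu, \emph{Existence and nonexistence of extremals for critical Adams inequalities in $\R^4$ and Trudinger--Moser inequalities in $\R^2$}, Adv. Math. 368 (2020), 107143.
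\bibitem{CLZ2} L. Chen, G. Lu and M. Zhu, \emph{Existence and non-existence of extremals for critical Adams inequality in any even dimension}, J. Geom. Anal. 32 (2022).
\bibitem{FM} L. Fontana and C. Morpurgo, \emph{Sharp exponential integrability for critical Riesz potentials and fractional Laplacians on $\R^n$}, Nonlinear Anal. 167 (2018), 85--122.
\bibitem{IIW} N. Ikoma, M. Ishiwata and H. Wadade, \emph{Existence and non-existence of maximizers for the Moser--Trudinger type inequalities under inhomogeneous constraints}, Math. Ann. 373 (2019), 831--851.
\bibitem{I} M. Ishiwata, \emph{Existence and nonexistence of maximizers for variational problems associated with Trudinger--Moser type inequalities in $\R^N$}, Math. Ann. 351 (2011), 781--804.
\bibitem{LL1} N. Lam and G. Lu, \emph{Sharp Adams type inequalities in Sobolev spaces $W^{m,\frac nm}(\R^n)$ for arbitrary integer $m$}, J. Differential Equations 253 (2012), 1143--1171.
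\bibitem{LL2} N. Lam and G. Lu, \emph{A new approach to sharp Moser--Trudinger and Adams type inequalities: a rearrangement-free argument}, J. Differential Equations 255 (2013), 298--325.
\bibitem{LR} Y. Li and B. Ruf, \emph{A sharp Trudinger--Moser type inequality for unbounded domains in $\R^n$}, Indiana Univ. Math. J. 57 (2008), 451--480.
\bibitem{MOR} A. C. Macedo, J. F. de Oliveira and F. S. Rocha, \emph{Adams--Trudinger--Moser inequalities of Adimurthi--Druet type regulated by the vanishing phenomenon and its extremals}, arXiv:2505.24297.
\bibitem{MS} N. Masmoudi and F. Sani, \emph{Higher order Adams' inequality with the exact growth condition}, Commun. Contemp. Math. 20 (2018).
\bibitem{Mi} E. Mitidieri, \emph{A simple approach to Hardy inequalities}, Math. Notes 67 (2000), 479--486.
\bibitem{Mo} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. 20 (1971), 1077--1092.
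\bibitem{OM} J. F. de Oliveira and A. C. Macedo, \emph{Estimate for concentration level of the Adams functional and extremals for Adams-type inequality}, arXiv:2106.06760.
\bibitem{Q} L. Qin, \emph{Adams inequalities with exact growth condition for Riesz-like potentials on $\R^n$}, arXiv:2109.08506.
\bibitem{R} B. Ruf, \emph{A sharp Trudinger--Moser type inequality for unbounded domains in $\R^2$}, J. Funct. Anal. 219 (2005), 340--367.
\bibitem{RS} B. Ruf and F. Sani, \emph{Sharp Adams-type inequalities in $\R^n$}, Trans. Amer. Math. Soc. 365 (2013), 645--670.
\bibitem{T} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. 110 (1976), 353--372.
\end{thebibliography}
\end{document}
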